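# A short proof that positive entropy forces a non-recurrent pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochman proved that a homeomorphism of a compact metric space with positive entropy has a pair of points that is not two-sided recurrent, answering a question of Weiss. We give a proof of about one page that uses only basic properties of entropy. It finds such a pair in every set of full measure. In an independent section we give a short, complete proof of the other theorem in Hochman's paper, that systems of infinite entropy are not tight.

## 1. Introduction

Throughout, $(X,d)$ is a compact metric space, $T:X\to X$ is a homeomorphism, and $\mu$ is a $T$-invariant Borel probability measure. A pair $(y,z)\in X\times X$ is *two-sided recurrent* if every neighbourhood of it contains $(T^ky,T^kz)$ for infinitely many $k\in\mathbb Z$. Thus a non-recurrent pair recurs neither forwards nor backwards.

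**Theorem A.** *Suppose that $\mu$ is ergodic and $0<h_\mu(T)\le\infty$. Then every Borel set $\Omega\subseteq X$ of full measure contains points $y,z$ such that $(y,z)$ is not two-sided recurrent under $T\times T$.*

The case $\Omega=X$ is Hochman's theorem [3, Theorem 1.1]. By the variational principle, it implies that $h_{\rm top}(T)=0$ whenever every pair is two-sided recurrent.

### Previous results

Weiss [7] proved that doubly minimal systems have zero entropy, and asked whether two-sided recurrence of all pairs suffices. Blanchard, Host and Ruette [1] showed that positive entropy gives proper asymptotic pairs in each time direction. This yields a non-recurrent point in $X^4$, and Weiss obtained one in $X^3$ (unpublished; see [3]). Li, Oprocha, Ye and Zhang [4] proved zero entropy under a stronger local recurrence hypothesis. Hochman [3] answered the question in full. His is the only earlier proof that I know of.

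### What is new

We keep Hochman's guiding idea, which is to find two orbits that agree in the far past along one periodic set of times and in the far future along another. We realize it differently, in three respects.

1. **Two arithmetic progressions suffice.** Hochman uses alternating long blocks and proves that they are nearly independent. We need only two residue classes, each of which adds some entropy to the other. An extremal choice provides them.

2. **The two time directions are treated separately.** Hochman forces simultaneous disagreement on eight blocks, using the Shannon–McMillan theorem and an inductive lemma on binary trees. We modify one typical point twice, once for each direction, and compare the two modifications. Counting residue classes shows that they form a non-recurrent pair.

3. **General systems need no separate argument.** Hochman passes beyond subshifts using a countable Voronoi partition, a second factor, and a relative version of the symbolic proof. We use one finite partition with null boundary.

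Section 2 contains the whole proof of Theorem A. Section 3 treats tightness and is not needed for it. No result of [1], [3] or [5] is used.

### Background

For an invertible measure-preserving map $S$ and a finite-valued measurable function $f$, write $f_n=f\circ S^n$ and $f_E=(f_n)_{n\in E}$. Intervals are intervals of integers. The entropy rate of $f$ is
$$h(f)=\lim_{L\to\infty}\frac1L H(f_{[0,L)}).$$
It is the same for $S$ and $S^{-1}$, and is at most the logarithm of the number of values of $f$. We write $h(f,g)$ for the rate of the function $(f,g)$, and similarly for longer tuples.

We use the chain rule, subadditivity and martingale convergence for conditional entropy, and the existence of conditional measures on a standard Borel space. We also use the standard fact that $h_\mu(T,P_k)\to h_\mu(T)$ whenever the finite partitions $P_k$ increase and together generate the Borel $\sigma$-algebra [6, Chapter 4].

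## 2. Proof of Theorem A

The following lemma is the usual way of obtaining asymptotic pairs from entropy (compare [1]), in the easy case of a finite alphabet.

**Lemma 1.** *Let $S$ be a Borel automorphism of a standard Borel space $\Omega$, with an ergodic invariant probability measure $\nu$. Let $f,g$ be finite-valued Borel functions with $h(f,g)>h(g)$. Then for $\nu$-almost every $x$ there is $y\in\Omega$ such that*

- *$g_n(y)=g_n(x)$ for all $n\in\mathbb Z$;*
- *the set $\{n: f_n(y)\ne f_n(x)\}$ is nonempty and bounded below.*

*Proof.* Put $\phi=(f_{(-\infty,0)},g_{\mathbb Z})$. By the chain rule and invariance,
$$H(f_{[0,L)},g_{[0,L)})-H(g_{[0,L)})=\sum_{t=0}^{L-1}H\bigl(f\mid f_{[-t,0)},\,g_{[-t,L-t)}\bigr).$$
The summands are bounded and tend to $H(f\mid\phi)$ as $t$ and $L-t$ tend to infinity. Dividing by $L$ gives Pinsker's formula
$$H(f\mid\phi)=h(f,g)-h(g)>0.$$
So, for all $x$ in a set $G$ of positive measure, $f$ is not almost surely constant for the conditional measure on the fibre $\{\phi=\phi(x)\}$. This fibre therefore contains a point $y$ with $f(y)\neq f(x)$, which proves the conclusion for $x\in G$.

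If $y$ works for $x$, then $S^my$ works for $S^mx$. By ergodicity, $\bigcup_{m\in\mathbb Z}S^mG$ has full measure. ∎

*Proof of Theorem A.*

**Step 1. Choose a coding.** Every point is the centre of arbitrarily small balls with $\mu$-null boundary. Finite covers by such balls generate an increasing sequence of finite partitions with null boundaries and diameters tending to zero. One of these partitions has entropy rate $c>0$ under $(T,\mu)$. Let $p:X\to A$ label its atoms, and put
$$p_t=p\circ T^t,\qquad D(u,v)=\{t\in\mathbb Z: p_t(u)\ne p_t(v)\}.$$
After removing a null set from $\Omega$, we may assume that $T\Omega=\Omega$ and that $\Omega$ misses the boundaries of the atoms. Then each $p_t$ is constant on some $X$-neighbourhood of each point of $\Omega$.

**Step 2. Choose two residue classes.** Fix $N$ with $Nc>\log|A|$, and put $S=T^N$. The tuple $(p_0,\dots,p_{N-1})$ has rate $Nc$ under $(S,\mu)$.

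Since $T$ is ergodic, every $S$-invariant set of positive measure has measure at least $1/N$. Hence $X$ splits into at most $N$ sets of positive measure on which $S$ is ergodic. Conditioning on this splitting changes Shannon entropies by at most $\log N$, so $Nc$ is a weighted average of the rates on the pieces. Choose a piece with rate at least $Nc$, and let $\nu$ be the normalized restriction of $\mu$ to it. From now on, rates refer to $(S,\nu)$. We have $\nu(\Omega)=1$ and
$$h(p_0,\dots,p_{N-1})>\log|A|.$$

Choose $i\in[0,N)$ to maximize $h(p_i)$. Since $h(p_i)\le\log|A|$,
$$0<h(p_0,\dots,p_{N-1})-h(p_i)\le\sum_{j=0}^{N-1}\bigl(h(p_i,p_j)-h(p_i)\bigr).$$
The second inequality is the subadditivity bound $H(U_0,\dots,U_{N-1}\mid U_i)\le\sum_jH(U_j\mid U_i)$ for $U_j=(p_j\circ S^n)_{0\le n<L}$, divided by $L$, in the limit $L\to\infty$. So some $j$ satisfies
$$h(p_i,p_j)>h(p_i)\ge h(p_j).\tag{1}$$
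Put $I=i+N\mathbb Z$ and $J=j+N\mathbb Z$.

**Step 3. Modify one point in two ways.** By (1), Lemma 1 applies on $\Omega$ to $S$ with $(f,g)=(p_i,p_j)$. It also applies to $S^{-1}$ with $(f,g)=(p_j,p_i)$. Choose $x$ for which both conclusions hold. We obtain $y,z\in\Omega$ such that

- $D(x,y)$ misses $J$, and $D(x,y)\cap I$ is nonempty and bounded below;
- $D(x,z)$ misses $I$, and $D(x,z)\cap J$ is nonempty and bounded above.

Let $D=D(y,z)$. The symbols of $z$ and $x$ agree on $I$, so $D\cap I=D(x,y)\cap I$. Likewise $D\cap J=D(x,z)\cap J$. Hence
$$a=\min(D\cap I)\qquad\text{and}\qquad b=\max(D\cap J)$$
both exist.

**Step 4. Count residue classes.** Choose a finite set $F\subseteq D$ with one element in each residue class modulo $N$ that meets $D$. Suppose that $F+k\subseteq D$. Translation preserves the number of residue classes that a set meets, so $F+k$ meets every class that $D$ meets. In particular it meets both $D\cap I$ and $D\cap J$. Therefore
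$$a-\max F\le k\le b-\min F.\tag{2}$$

By Step 1, the set
$$V=\{(u,v)\in X\times X: p_t(u)\ne p_t(v)\text{ for all }t\in F\}$$
is a neighbourhood of $(y,z)$. We have $(T^ky,T^kz)\in V$ exactly when $F+k\subseteq D$. By (2), this happens for only finitely many $k\in\mathbb Z$. ∎

## 3. Positive entropy precludes tightness

Put
$$\bar d(x,y)=\limsup_{n\to\infty}\frac1{2n+1}\sum_{t=-n}^n d(T^tx,T^ty).$$
The measure $\mu$ is *tight* if there is a set of full measure in which all distinct points $x,y$ satisfy $\bar d(x,y)>0$.

**Theorem B.** *If $0<h_\mu(T)\le\infty$, then every Borel set $\Omega$ of full measure contains distinct points $x,y$ with $\bar d(x,y)=0$.*

Ornstein and Weiss [5] proved this for finite entropy. Hochman [3, Theorem 1.2] extended it to infinite entropy by outlining a relative version of their proof.

The plan below is that of Ornstein and Weiss: reveal more and more of the orbit without exhausting the entropy, and then take a limit in a compact subset of $\Omega$. We replace their combinatorial estimates on typical names by Lemma 2, which is in the spirit of Hochman's computation with alternating blocks. Finite and infinite entropy are then treated together.

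In this section all entropies refer to $\mu$. A *scheme* is a periodic sequence $\alpha=(\alpha_t)_{t\in\mathbb Z}$ of finite Borel partitions. We regard a single partition as a constant scheme, and we take joins and refinements of schemes termwise. Put
$$\alpha_E=\bigvee_{t\in E}T^{-t}\alpha_t,\qquad h(\alpha)=\lim_{n\to\infty}\frac1nH(\alpha_{[0,n)}).$$
The limit exists and equals $\frac1Lh_\mu(T^L,\alpha_{[0,L)})$ for any period $L$ of $\alpha$.

**Lemma 2.** *Let $\alpha$ be a scheme, let $Q$ be a finite partition refining all its terms, and fix $k\ge2$. For a period $n$ of $\alpha$, define a scheme $\beta$ by*
$$\beta_t=\begin{cases}\alpha_t&\text{if }t\in[0,n)+kn\mathbb Z,\\ Q&\text{otherwise.}\end{cases}$$
*Then $h(\beta)\to\frac1kh(\alpha)+(1-\frac1k)h(Q)$ as $n\to\infty$ through periods of $\alpha$.*

*Proof.* We use the standard inequalities $h_\mu(S,\xi)\le H(\xi)$ and $h_\mu(S,\eta)\le h_\mu(S,\xi)+H(\eta\mid\xi)$ [6, Chapter 4]. Take $S=T^{kn}$, $\xi=\beta_{[0,kn)}$ and $\eta=Q_{[0,kn)}$. They give
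$$kn\,h(\beta)\le H(\alpha_{[0,n)})+(k-1)H(Q_{[0,n)})$$
and
$$kn\,h(Q)-kn\,h(\beta)\le H(Q_{[0,n)}\mid\alpha_{[0,n)})=H(Q_{[0,n)})-H(\alpha_{[0,n)}).$$
Divide by $kn$ and let $n\to\infty$. ∎

*Proof of Theorem B.*

**Step 1. A compact set.** Fix a finite partition $P$ with $h(P)>0$. For each $C\in P$ choose a compact set $K_C\subseteq C\cap\Omega$. Put $K=\bigcup_CK_C$ and
$$R=\{K\}\cup\{C\setminus K:C\in P\}.$$
By regularity we can make $\mu(K)$ so close to $1$ that $H(R)<h(P)$. The sets $K_C$ are disjoint and compact, so there is $\delta>0$ with the following property.

$(*)$ Two points in the same atom of $R$ but in different atoms of $P$ belong to $K$ and are at distance at least $\delta$.

**Step 2. Refining the scheme.** We construct schemes $\alpha^{(1)}=R,\alpha^{(2)},\dots$, each refining the previous one, such that

1. $h(\alpha^{(k)}\vee P)>h(\alpha^{(k)})$;
2. for $k\ge2$, the atoms of $\alpha^{(k)}_t$ have diameter at most $1/k$ for all $t$ in a periodic set $E_k$ of density $1-1/k$.

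Property 1 holds for $k=1$ because $h(R)\le H(R)<h(P)$. Given $\alpha=\alpha^{(k-1)}$, choose a finite partition $Q$ that refines $P$ and all terms of $\alpha$, and whose atoms have diameter at most $1/k$. Form $\beta$ as in Lemma 2. The same construction applied to $\alpha\vee P$ produces $\beta\vee P$. Applying the lemma to both schemes gives
$$h(\beta\vee P)-h(\beta)\longrightarrow\frac1k\bigl(h(\alpha\vee P)-h(\alpha)\bigr)>0.$$
So we may take $\alpha^{(k)}=\beta$ for a sufficiently large $n$.

**Step 3. Passing to a limit.** For each $k$ there is a time $t_k$ such that $\alpha^{(k)}_{[t_k-k,\,t_k+k]}$ does not refine $T^{-t_k}P$. Otherwise $\alpha^{(k)}_{[-k,n+k)}$ would refine $(\alpha^{(k)}\vee P)_{[0,n)}$ for every $n$, contradicting property 1.

Take two points witnessing this failure and apply $T^{t_k}$ to them. We obtain points $x_k,y_k$ in different atoms of $P$ such that
$$T^sx_k\text{ and }T^sy_k\text{ lie in the same atom of }\alpha^{(k)}_{t_k+s}\quad\text{whenever }|s|\le k.\tag{3}$$
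By $(*)$ and the case $s=0$, we have $x_k,y_k\in K$ and $d(x_k,y_k)\ge\delta$. Along a subsequence, $(x_k,y_k)$ converges to a pair $(x,y)$ of distinct points of $K\subseteq\Omega$.

Fix $m\ge2$. The periodic set $E_m$ has finitely many translates, so along a further subsequence $E_m-t_k$ is a fixed set $E$. Let $s\in E$. For $k\ge\max(m,|s|)$ in this subsequence, $\alpha^{(k)}$ refines $\alpha^{(m)}$, so (3) and property 2 give $d(T^sx_k,T^sy_k)\le1/m$. By continuity, $d(T^sx,T^sy)\le1/m$. Since $E$ has density $1-1/m$,
$$\bar d(x,y)\le\frac{1+\operatorname{diam}X}{m}.$$
As $m$ was arbitrary, $\bar d(x,y)=0$. ∎

## 4. Sources of the standard devices

Partitions with null boundary are familiar from Misiurewicz's proof of the variational principle (see [6, Chapter 8]). The residue count in Step 4 of Section 2 is a direct substitute for the classical fact that recurrence passes to powers of a homeomorphism [2].
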